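\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\nn}{\nonumber}
\newcommand{\al}{\alpha}
\newcommand{\ald}{{\dot\alpha}}
\newcommand{\da}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ta}{\theta}
\newcommand{\tb}{\ov\theta}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\nb}{\ov\nabla}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\hc}{\text{h.c.}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\beq}{\stackrel{+0}{=}}

\title{\bf Supersymmetric bulk-brane coupling with odd gauge fields\\
in 5D Yang-Mills-Chern-Simons theory}
\author{Claude}
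\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brane matter couples to an odd bulk gauge field through a modified
Bianchi identity in the orbifold picture, and through a compensator in
the boundary picture. Belyaev derived both descriptions from superfields
for a free abelian 5D vector multiplet. We extend them, off shell and to
all orders in the brane fields, to any compact gauge group, any cubic
prepotential and any $\mathbb{Z}_2$ projection. An explicit field
redefinition shows that, for a brane of thickness $\ep$ and arbitrary
profile, the two actions agree up to $O(\ep)$. The compensator is now
group valued and acquires a Wess-Zumino term. The boundary conditions
become nonlinear, and we find them in closed form. Along the way we write
the non-abelian 5D Chern-Simons action in 4D superfields without imposing
the Wess-Zumino gauge.
\end{abstract}

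\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Brane worlds of the Horava-Witten \cite{hw} and Randall-Sundrum \cite{rs}
type have two descriptions. In the orbifold picture (OP) the brane is a
delta function source on the covering space. In the boundary picture (BP)
it is the edge of a half-space. The supersymmetric models contain a bulk
gauge field whose components along the brane are odd, and in the OP its
coupling to matter has two characteristic ingredients \cite{hw,falk}:
\begin{enumerate}
\item[1)] a brane-localized source in the Bianchi identity; and
\item[2)] a brane-localized term in the supersymmetry variation of the
normal component of the gauge field.
\end{enumerate}
Belyaev \cite{bel} traced both to one superfield expression,
$[Z-2G\da(z)]^2$, in the globally supersymmetric model of Mirabelli and
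Peskin \cite{mp,agw}. Here $Z$ is a bulk field strength and $G$ is made of
brane fields. He also found the BP action, which needs a chiral
compensator, and showed that the two pictures give the same boundary
condition. His bulk theory is a single free abelian multiplet.

An interacting bulk raises three difficulties. First, $G$ is no longer
gauge invariant, and it has to be covariantized with a gauge superfield
that jumps exactly where $G$ is located. Second, a Chern-Simons (CS) term,
which is present in both 11D and 5D supergravity, multiplies delta
functions by discontinuous fields (see the discussion in
ref.~\cite{bel2}). Third, one needs the non-abelian CS action in 4D
superfields. Its construction was posed as an open problem in
ref.~\cite{kuz}. The action is known in 5D superspaces \cite{zup,kn}, but
in 4D superfields we know of it only in the Wess-Zumino (WZ) gauge
\cite{hmz}. That is not enough for a compensator that transforms under the
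full chiral gauge group.

Several parts of the problem have been studied. Hebecker \cite{heb} wrote
the non-abelian brane operator linear in $Z$. Boundary actions that are
supersymmetric without boundary conditions were developed in
refs.~\cite{bvn,hpss}. Boundary conditions for 5D gauge theories and their
anomalies were analyzed in ref.~\cite{gk}, and supersymmetric anomaly
inflow in ref.~\cite{mpy}. We are not aware of an all-order construction of
the odd coupling for the interacting theory. We give one here, for the
general two-derivative theory of 5D vector multiplets.

We obtain four results. The CS action in an arbitrary gauge is
eq.~(\ref{I}). The BP action, eq.~(\ref{SBP}), has a group-valued
compensator and yields the boundary condition
$e^{2V}=K^\dagger e^{2v}e^{2G}K$ from its own variation. The OP action,
eq.~(\ref{SOP}), follows from a \emph{non-chiral} shift of the chiral
connection. Our main result, eq.~(\ref{main}), is that these two actions
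are equivalent off shell in the thin-brane limit, whatever the profile of
the brane. In Section~\ref{sec-comp} we work out what replaces the two
ingredients listed above. The abelian formulas already fail at second order
in $G$.

Some of our tools are borrowed. The building blocks of the CS action come
from the theory of the 4D superspace anomaly \cite{mo,mar,oosy}. That a CS
term induces a Wess-Zumino term \cite{wz} for a Wilson line or a boundary
field is known in bosonic 5D theories \cite{hill} and in 3D superspace
\cite{fs}. Trading brane terms for boundary conditions by a singular field
redefinition is also a familiar idea \cite{bfz,aps,bel}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interacting Mirabelli-Peskin model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we write the bulk action in an arbitrary gauge and compute
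its variation, keeping all total derivatives along $z\equiv x^5$. Spinor
conventions are those of ref.~\cite{wb}. We abbreviate
$\int_D=\int d^4x\,d^2\ta\, d^2\tb$ and $\int_F=\int d^4x\,d^2\ta$, and a
vertical bar denotes the lowest component. Fields fall off at infinity, and
gauge transformations are connected to the identity.

\subsection{$N=1$ superfields}

Let $\mc{G}\subset U(n)$ be a compact group, and $\mathfrak g$ the real span
of its hermitian generators $T_a$. The two-derivative action is specified
by a prepotential \cite{sei},
\begin{equation}
f(\Si)=\tfrac12\langle\Si,\Si\rangle+\tfrac16\, d(\Si,\Si,\Si),
\end{equation}
where $\langle\,,\rangle$ and $d$ are real symmetric invariant forms on
$\mathfrak g$, extended complex linearly. The 5D multiplet consists of a
hermitian superfield $V$ and a chiral superfield $\Phi$ \cite{agw,heb}. In
the WZ gauge, with $\mc{D}_M=\p_M+iA_M$ and $D=X_3-\mc{D}_5\Si$,
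\begin{align}
V&=-\ta\si^m\tb A_m+i\ta^2\tb\,\ov\la_1-i\tb{}^2\ta\la_1
   +\tfrac12\ta^2\tb{}^2D, \nn\\
\Phi&=\Si+iA_5-2i\ta\la_2-\ta^2X_{12},
\end{align}
where $X_3$ and $X_{12}$ are auxiliary. Writing $h=e^{2V}$, a gauge
transformation with chiral parameter $g=e^{2\La}\in\mc{G}_{\mathbb C}$ acts as
\begin{equation}
\label{gauge}
h\to g^\dagger hg,\qquad \Phi\to g^{-1}\Phi g+g^{-1}\p_5g .
\end{equation}
A superfield $X$ is covariant if $X\to g^{-1}Xg$. Its conjugate
$X^*=h^{-1}X^\dagger h$ is then covariant too, and we call $X$ real if
$X^*=X$. The covariant derivatives are
$\na_\al=D_\al+\ad(h^{-1}D_\al h)$ and $\nb_\ald=\ov D_\ald$. The field
strengths are
\begin{equation}
\label{ZW}
Z(h,\Phi)=\tfrac12\big(h^{-1}\p_5h-\Phi-\Phi^*\big),\qquad
W_\al=-\tfrac18\ov D{}^2(h^{-1}D_\al h).
\end{equation}
With $\ov W_\ald=(W_\al)^*$, the Bianchi identity is
$\na^\al W_\al=\nb_\ald\ov W{}^\ald\equiv\na W$. Since $Z$ contains no spinor
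derivatives, \emph{it is covariant under (\ref{gauge}) even when $g$ and
$\Phi$ are not chiral}. Our treatment of the OP rests on this fact.

A variation of $h$ is described by the real covariant superfield
$\De=\frac12h^{-1}\da h$. For a gauge variation $\De=\La+\La^*$. From
eq.~(\ref{ZW}),
\begin{equation}
\label{dZW}
\da W_\al=-\tfrac14\nb{}^2\na_\al\De,\qquad
\da Z=\p_5\De+[\Phi+2Z,\De]-\tfrac12\big(\da\Phi+(\da\Phi)^*\big).
\end{equation}

\subsection{Chern-Simons term without WZ}

For a given 4D superfield $h$, chiral $\La$ and real $X,Y$, define the gauge
invariant functionals
\begin{align}
\mu(\La)&=\frac12\int_F d(\La,W^\al,W_\al)+\hc, \nn\\
\Om(X,Y)&=\frac12\int_D\big[d(X,\na^\al Y,W_\al)-d(Y,\na^\al X,W_\al)\big]+\hc
\label{muOm}
\end{align}
Up to normalization they are the covariant anomaly and the curl of the
covariant current \cite{mo,oosy}. They satisfy
\begin{align}
&\Om(\La+\La^*,\De)=\da\mu(\La)\qquad(\La\text{ held fixed}),\label{id1}\\
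&\da_1\Om(\De_2,\De_3)+\da_2\Om(\De_3,\De_1)+\da_3\Om(\De_1,\De_2)=0,
\label{id2}
\end{align}
for any commuting variations $\da_i$. Thus $\Om$ is a closed two-form on the
space of $h$, and $\mu$ is its moment map. Both identities are proved in
Appendix~\ref{appA}.

Let $\De^{(r)}=\frac12e^{-2rV}\da e^{2rV}$ and set
\begin{equation}
\label{Theta}
\Theta_h(\De)=\int_0^1dr\;\Om_{e^{2rV}}\big(V,\De^{(r)}\big),
\end{equation}
where a subscript shows the point of evaluation. Applying (\ref{id2}) to
$(\p_r,\da_1,\da_2)$ and integrating over $r$ gives
\begin{equation}
\label{dTheta}
\da_1\Theta(\De_2)-\da_2\Theta(\De_1)=\Om(\De_1,\De_2).
\end{equation}

By a path $\gamma$ we mean a family $(h_t,\Phi_t)$ of 4D superfields with
$\Phi_t$ chiral. The parameter $t$ plays the role of $z$ in
eqs.~(\ref{gauge}) and (\ref{ZW}). Define
\begin{equation}
\label{I}
\boxed{\quad
I[\gamma]=\int dt\,\Big[\Theta\big(\tfrac12h^{-1}\p_th\big)
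+\tfrac12\mu(\Phi)\Big].\quad}
\end{equation}
This is local and additive under joining of paths. It is also
reparametrization invariant, with $\Phi_t\,dt$ treated as a one-form. Using
(\ref{dTheta}) in the first term and (\ref{id1}) in the second, we find
\begin{equation}
\label{dI}
\da I=\Theta(\De)\Big|_{\rm start}^{\rm end}
+\int dt\,\Big[\Om(\De,Z)+\tfrac12\mu(\da\Phi)\Big].
\end{equation}

Now take a gauge variation, $\De=\La+\La^*$ and
$\da\Phi=2\p_t\La+2[\Phi,\La]$. By (\ref{id1}), the terms with $t$
derivatives in (\ref{dI}) add up to $\p_t[\mu(\La)]$. Again by (\ref{id1}),
$\frac12\Om(\La+\La^*,\Phi+\Phi^*)$ is the change of $\mu(\La)$ under
$\da W_\al=[W_\al,\Phi]$. Invariance of $d$ makes this equal to
$\mu([\Phi,\La])$, so the terms with $\Phi$ cancel. Therefore
\begin{equation}
\label{anom}
\da_\La I=\mc{A}_h(\La)\Big|_{\rm start}^{\rm end},\qquad
\mc{A}_h(\La)=\mu(\La)+\Theta(\La+\La^*).
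\end{equation}
The functional $\mc{A}$ is the consistent anomaly of refs.~\cite{mar,oosy}.

\subsection{Superfield action}

A bulk configuration is a path $\gamma_5$ with $t=z$. We take
\begin{gather}
\label{S5}
S_5=\int dz\Big[\Big(\frac14\int_F\langle W^\al,W_\al\rangle+\hc\Big)
+\int_DP(Z)\Big]+I[\gamma_5],\\
P(Z)=2f(-Z)=\langle Z,Z\rangle-\tfrac13\,d(Z,Z,Z). \nn
\end{gather}
To identify this theory, go to the WZ gauge. There $W=W^{(1)}+W^{(2)}$ is a
sum of terms linear and quadratic in $V$. In eq.~(\ref{Theta}) we may replace
$\na_\al$ by $D_\al$ and $\De^{(r)}$ by $r\,\da V$, since the omitted terms
have more than two factors of $\tb$. The $r$ integral produces
$\frac13W^{(1)}+\frac14W^{(2)}$, so that
\begin{equation}
\Theta\big(\tfrac12h^{-1}\p_5h\big)=\frac16\int_Dd_{abc}
\big(V^aD^\al\p_5V^b-\p_5V^aD^\al V^b\big)
\big(W_\al-\tfrac14W^{(2)}_\al\big)^c+\hc
\end{equation}
For $d(X,Y,Y')=2c\operatorname{tr}(\{X,Y\}Y')$, the $d$-dependent part of
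(\ref{S5}) is now term by term eq.~(11) of ref.~\cite{hmz}, which was matched
there to the component 5D super-CS Lagrangian. Every invariant $d$ is a
linear combination of such traces. The rest of (\ref{S5}) is the 5D
Yang-Mills action of ref.~\cite{heb}.

The momentum conjugate to $h$ involves the derivative of $P$,
\begin{equation}
\Pi(Y)=2\langle Z,Y\rangle-d(Z,Z,Y),
\end{equation}
which obeys $\Pi([Z,Y])=0$ because $P$ is invariant. On the half-space
$z\geq0$, eqs.~(\ref{dZW}) and (\ref{dI}) give
\begin{equation}
\label{dS5}
\da S_5=(\text{EOM})-\Big[\int_D\Pi(\De)+\Theta(\De)\Big]_{z=0},
\end{equation}
where (EOM) vanishes on the bulk equations of motion. The equation for
$\Phi$ reads
\begin{equation}
\label{Phieq}
\mu(\xi)-\int_D\Pi(\xi+\xi^*)=0\qquad\text{for all chiral }\xi .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear coupling in superfields}
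%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we build the coupling in each picture and then prove that
the two agree.

The brane data are the same in both. We choose a closed subgroup
$\mc{H}\subset\mc{G}$ with algebra $\mathfrak h$, a 4D vector superfield
$v\in\mathfrak h$, and matter superfields $\varphi$. We write $h_0=e^{2v}$ and
denote the chiral $\mc{H}$ gauge parameter by $g_0=e^{2\La_0}$. The brane has
an arbitrary gauge invariant superspace action $S_4[v,\varphi]$. The source
is any smooth local superfield $G(v,\varphi)\in\mathfrak g_{\mathbb C}$ that is
covariant and real,
\begin{equation}
\label{G}
G\to g_0^{-1}Gg_0,\qquad G^\dagger h_0=h_0G .
\end{equation}

\subsection{Boundary picture}
\label{sec-bp}

We place no restriction on the bulk fields or on the bulk gauge parameter
at $z=0$. The compensator is a chiral boundary superfield
$K\in\mc{G}_{\mathbb C}$ that transforms as $K\to g_0^{-1}Kg|_{z=0}$. Define a
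hermitian superfield $J$ by
\begin{equation}
\label{J}
\boxed{\quad e^{2J}=K^\dagger h_0\,e^{2G}K .\quad}
\end{equation}
The right side is hermitian and positive by (\ref{G}), and it transforms
like $h|_{z=0}$. The mismatch between the two is the real covariant
superfield
\begin{equation}
E=\tfrac12\log\big(e^{-2J}h\big)\big|_{z=0}.
\end{equation}
The logarithm is smooth, as a product of two positive matrices has positive
spectrum.

The CS term is handled by extending the bulk path backwards until it starts
at $h_0$. Let $K_t$ be a family of chiral superfields with $K_0=1$ and
$K_1=K$, and consider, for $0\leq t\leq1$,
\begin{align}
\gamma_1:&\quad h_t=K_t^\dagger h_0\,e^{2tG}K_t,\qquad
\Phi_t=K_t^{-1}\p_tK_t, \nn\\
\gamma_2:&\quad h_t=e^{2J}e^{2tE},\qquad \Phi_t=0 .
\label{paths}
\end{align}
The first path runs from $h_0$ to $e^{2J}$ and has $Z=K_t^{-1}GK_t$. The
second continues to $h|_{z=0}$. With $S_5$ integrated over $z\geq0$, the action
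is
\begin{equation}
\label{SBP}
\boxed{\quad
S_{\rm BP}=S_5+\tfrac12S_4+I[\gamma_1]+I[\gamma_2]+\int_D\Pi(E).\quad}
\end{equation}
For $\mc{G}=U(1)$, trivial $\mc{H}$ and $d=0$, put $K=e^{2\Xi}$. Then
$J=G+\Xi+\Xi^\dagger$, and the last three terms reduce to the boundary term
$2Z(V-J)$ of ref.~\cite{bel}.

Consider the symmetries first. All terms other than the three $I$'s are
gauge invariant. Under a gauge transformation we can take
$K_t\to g_0^{-1}K_tg_t$, where $g_t$ interpolates between $g_0$ and $g|_{z=0}$.
The joined path $\gamma_1\gamma_2\gamma_5$ then undergoes one continuous gauge
transformation that starts at $g_0$. By eq.~(\ref{anom}),
\begin{equation}
\label{inflow}
\da_\La S_{\rm BP}=-\mc{A}_{h_0}(\La_0).
\end{equation}
The action is thus invariant under all bulk gauge transformations. It is
also $\mc{H}$ invariant if $d$ vanishes on $\mathfrak h$. Otherwise
(\ref{inflow}) is the usual anomaly inflow, and it is independent of $G$ and
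$K$. The action is $N=1$ supersymmetric because it is a superspace integral.
No boundary condition has been used in these statements.

Next we derive the boundary condition. Take a variation of $h$ alone, with
$\De=0$ at $z=0$ but $\da Z=\p_5\De$ arbitrary there. Its only boundary term is
\begin{equation}
2\int_D\big[\langle\da Z,E\rangle-d(Z,\da Z,E)\big].
\end{equation}
The lowest component of this bilinear form is the kinetic matrix
$f_{ab}(\Si)=\p_a\p_bf$, which we assume to be invertible at the boundary.
Stationarity then requires $E=0$, that is,
\begin{equation}
\label{bc}
\boxed{\quad V\beq J,\quad}
\end{equation}
where, as in ref.~\cite{bel}, $\beq$ means equality at $z=+0$.

No further condition on $h$ arises. Let $\De_J=\frac12e^{-2J}\da e^{2J}$. At
$E=0$ we have $\da E=\De-\De_J$, and (\ref{dI}) gives
$\da I[\gamma_2]=\Theta(\De)-\Theta(\De_J)$. The boundary term in (\ref{dS5})
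cancels, leaving
\begin{equation}
\label{dSBP}
\da S_{\rm BP}=(\text{EOM})+\tfrac12\da S_4+\da I[\gamma_1]
-\Theta(\De_J)-\int_D\Pi(\De_J).
\end{equation}
A variation $\da K=2K\xi$ is a gauge transformation of $\gamma_1$, so that
$\De_J=\xi+\xi^*$ and $\da I[\gamma_1]=\mc{A}_{e^{2J}}(\xi)$. The equation for $K$
is therefore the bulk equation (\ref{Phieq}) at $z=0$, as consistency
demands. Varying $v$ and $\varphi$ gives
\begin{equation}
\label{braneeq}
\tfrac12\da S_4=\int_D\Pi(\De_J)+\Theta_{h_0}\big(\tfrac12h_0^{-1}\da h_0\big)
-\int_0^1dt\;\Om_{h'_t}\big(\tfrac12h_t'^{-1}\da h'_t,\,G\big),
\qquad h'_t=h_0e^{2tG}.
\end{equation}
These are the Neumann conditions for the $\mc{H}$ gauge fields and the matter
equations. None of the equations depends on the choice of $K_t$.

Finally, $\gamma_1$ is reached from the path $(h'_t,0)$ through the gauge
transformations $K_{rt}$, $0\leq r\leq1$. Integrating (\ref{anom}) over $r$,
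\begin{equation}
\label{WZW}
I[\gamma_1]=\int_0^1dt\;\Theta_{h'_t}(G)
+\int_0^1dr\;\mc{A}_{K_r^\dagger h'_1K_r}\big(\tfrac12K_r^{-1}\p_rK_r\big).
\end{equation}
The second term is the supersymmetric Wess-Zumino term for $K$, gauged by
the \emph{composite} superfield $h_0e^{2G}$. It cannot be avoided. Once
(\ref{bc}) holds, any other functional of $K,v,\varphi$ that restores bulk
gauge invariance differs from (\ref{WZW}) by an invariant of $K\to Kg$. The
difference is then independent of $K$.

\subsection{Orbifold picture}

Let $\varrho$ be an involutive automorphism of $\mc{G}$, extended
holomorphically, and let $\mc{H}$ be its fixed subgroup. On $z\in\mathbb R$ we
impose
\begin{equation}
V(-z)=\varrho V(z),\qquad \Phi(-z)=-\varrho\Phi(z),\qquad g(-z)=\varrho g(z).
\end{equation}
Fields are smooth on each half-line, and $V$ and $g$ are continuous at
$z=0$. The brane gauge superfield is now $v=V(0)\in\mathfrak h$, with
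$g_0=g(0)$. The source points along the odd generators, $\varrho G=-G$.

The bulk action is even if $\varrho$ preserves $\langle\,,\rangle$ and reverses
the sign of $d$. In that case $d$ vanishes on $\mathfrak h$, and
(\ref{inflow}) is zero. A $\varrho$-even part of $d$ is also allowed if, as
usual, it is multiplied by $\operatorname{sign}(z)$. Nothing below changes
when it is present.

To give meaning to products of distributions, we let the brane have a
thickness. Let $\da_\ep(z)$ be any smooth, even, non-negative function with
unit integral and support in $|z|\leq\ep$. Its step function is
\begin{equation}
s(z)=2\int_0^z\da_\ep(z')\,dz',\qquad s(0)=0,\qquad s(z)=1\ \text{ for }z\geq\ep .
\end{equation}
The source is carried away from $z=0$ by the chiral Wilson line $U$,
\begin{equation}
\p_5U=U\Phi,\qquad U(0)=1,\qquad U\to g_0^{-1}Ug .
\end{equation}
Then $U^{-1}GU$ is covariant under bulk gauge transformations and has the
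parity of $\Phi$. We add it to $\Phi$ inside $Z$, and nowhere else:
\begin{equation}
\label{SOP}
\boxed{\quad
S_{\rm OP}=S_5\big|_{P(Z)\to P(\wh Z)}+S_4,\qquad
\wh Z=Z\big(h,\;\Phi+2\da_\ep\,U^{-1}GU\big).\quad}
\end{equation}
Here $S_5$ is integrated over the whole line. Explicitly,
\begin{equation}
\label{Gep}
\wh Z=Z-2\da_\ep G^\ep,\qquad
G^\ep=\tfrac12\big[U^{-1}GU+(U^{-1}GU)^*\big].
\end{equation}
The substitution preserves supersymmetry and gauge covariance at every
$\ep$. In the free abelian case it gives the square $[Z-2G\da(z)]^2$. In
general the action has terms with $\da_\ep$, $\da_\ep^2$ and $\da_\ep^3$, whose
coefficients depend on fields that vary rapidly across the brane.

\subsection{Equivalence of OP and BP}
\label{sec-eq}

In this subsection the bulk fields of the BP carry a tilde. Take a BP
configuration with $\wt V\beq J$. It need not satisfy any equation of motion.
Let $u$ be the Wilson line of $\wt\Phi$, so that $\p_5u=u\wt\Phi$ and $u(0)=1$.
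With $s=s(z)$, define OP fields on $z\geq0$ by
\begin{equation}
\label{redef}
\boxed{\quad
h=b^\dagger\,\wt h\,b,\qquad \Phi=U^{-1}\p_5U,\qquad
U=K_s\,u,\qquad b=(Ku)^{-1}e^{(s-1)G}\,U,\quad}
\end{equation}
and extend them to $z<0$ by parity. At $z=0$ we have $b=K^{-1}e^{-G}$, so
eqs.~(\ref{G}) and (\ref{J}) give $h(0)=h_0$, as the OP requires. Conversely,
every OP configuration arises in this way: take $K_t=1$ and $\wt\Phi=\Phi$,
and solve for $\wt h$. For general $K$,
\begin{equation}
\label{Phising}
\Phi=\wt\Phi+2\da_\ep\;u^{-1}\big(K_t^{-1}\p_tK_t\big)_{t=s}\,u .
\end{equation}
The compensator is thus the Wilson line of the singular part of $\Phi$ across
half of the brane.

We allow the BP fields to depend on $\ep$. We call them \emph{regular} if
$\wt V$, $\p_5\wt V$, $\wt\Phi$, $v$, $\varphi$, $K_t^{\pm1}$ and $\p_tK_t$,
together with their 4D derivatives, stay bounded on compact sets as
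$\ep\to0$. Regular variations are those that obey the same bounds and
preserve $\wt V\beq J$. We claim that for regular fields
\begin{equation}
\label{main}
\boxed{\quad S_{\rm OP}=2S_{\rm BP}+O(\ep),\qquad
\da S_{\rm OP}=2\,\da S_{\rm BP}+O(\ep).\quad}
\end{equation}
The second equation is for regular variations. Both estimates hold before
the integration over $x$, uniformly on compact sets, with constants that do
not depend on the profile $\da_\ep$.

By parity, the bulk part of $S_{\rm OP}$ is twice its integral over $z\geq0$.
The last two terms of (\ref{SBP}) vanish, since $E=0$. For $z\geq\ep$ we have
$b=1$ and $\Phi=\wt\Phi$, so the Lagrangians coincide there. It remains to
compare three kinds of terms in the layer $0\leq z\leq\ep$.

\paragraph{1) The term $P(\wh Z)$.}
Since $s'=2\da_\ep$ and $G$ does not depend on $z$,
\begin{equation}
\Phi+2\da_\ep U^{-1}GU=\big(e^{(s-1)G}U\big)^{-1}\p_5\big(e^{(s-1)G}U\big)
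=b^{-1}\wt\Phi\,b+b^{-1}\p_5b .
\end{equation}
The two arguments of $\wh Z$ are therefore obtained from $(\wt h,\wt\Phi)$ by
the transformation (\ref{gauge}) with the non-chiral parameter $b$. Hence
\begin{equation}
\label{exact}
\wh Z=b^{-1}\wt Z\,b,\qquad P(\wh Z)=P(\wt Z).
\end{equation}
All powers of $\da_\ep$ cancel in this term, exactly and at finite $\ep$.

\paragraph{2) Terms with bounded integrands.}
The superfields $b^{\pm1}$ and $h^{\pm1}$ are bounded, along with their 4D
derivatives. The $\langle W,W\rangle$ term has no $z$ derivative, so its
integral over the layer is $O(\ep)$ in both pictures. So is that of the CS
term of $(\wt h,\wt\Phi)$.

\paragraph{3) The CS term of $(h,\Phi)$.}
Let $b_t=K^{-1}e^{(t-1)G}K_t$, so that $b=u^{-1}b_su$. For fixed $\wt h$ and
$u$, denote by $\ell(t;\wt h,u)$ the integrand of (\ref{I}) on the path
\begin{equation}
\label{frozen}
h_t=(u^{-1}b_tu)^\dagger\,\wt h\,(u^{-1}b_tu),\qquad
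\Phi_t=u^{-1}K_t^{-1}(\p_tK_t)\,u .
\end{equation}
It is a smooth function of $\wt h$, $u$, the brane superfields and finitely
many of their 4D derivatives, and it does not involve $\da_\ep$. The CS
Lagrangian is linear in the pair $(\p_5h,\Phi)$. By the chain rule and
(\ref{Phising}), it equals $s'\,\ell(s;\wt h,u)$ plus terms linear in
$\p_5\wt h$, $\wt\Phi$ and $\wt\Phi^\dagger$. The latter are bounded and contribute
$O(\ep)$. Within the layer, regularity gives
\begin{equation}
\label{close}
\wt h=e^{2J}+O(\ep),\qquad u=1+O(\ep).
\end{equation}
Since $s'\geq0$ and $\int_0^\ep s'dz=1$, the mean value theorem yields
\begin{equation}
\int_0^\ep dz\;s'\,\ell(s;\wt h,u)=\int_0^1dt\;\ell(t;e^{2J},1)+O(\ep).
\end{equation}
Now $b_t^\dagger e^{2J}b_t=K_t^\dagger h_0e^{2tG}K_t$ by (\ref{G}). For
$\wt h=e^{2J}$ and $u=1$ the path (\ref{frozen}) is therefore $\gamma_1$, and the
layer contributes $I[\gamma_1]+O(\ep)$.

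\medskip
This proves the first equation in (\ref{main}). For the second, vary each
step. Equation~(\ref{exact}) is an identity. Bounded integrands have bounded
variations. A regular variation satisfies $\da\wt h=\da e^{2J}+O(\ep)$ and
$\da u=O(\ep)$ in the layer, so the argument of step 3 applies to $\da\ell$ as
well.

\medskip
Equation~(\ref{exact}) also explains the regularity assumption. For bounded
brane fields, and in a gauge with bounded $V$ and $\Phi$, it says that $\wh Z$
is bounded. This is the non-abelian form of the requirement of
ref.~\cite{bel} that $Z-2G\da(z)$ be non-singular.

Two statements about solutions follow. First, (\ref{redef}) maps a BP solution
to an OP configuration that is stationary up to $O(\ep)$ under regular
variations. Second, suppose that OP solutions come from regular BP fields,
and that the quantities in the definition of regularity converge (for $z>0$)
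to those of a configuration that is smooth on $z\geq0$. Then the limit is a BP
solution. Indeed, $\wt V\beq J$ survives the limit because $\p_5\wt V$ is
bounded. Take compactly supported variations of $\wt\Phi$ and of the brane
fields, and set $\da\wt V=\zeta(z)\da J+\da V_0$, where $\zeta$ and $\da V_0$ have
compact support, $\zeta(0)=1$ and $\da V_0|_{z=0}=0$. Before integration by
parts, $\da S_{\rm BP}$ contains only the bounded quantities. By (\ref{main}) and
dominated convergence, it vanishes in the limit. These variations give all
the BP equations, because the boundary part of (\ref{dSBP}) contains only
variations of brane fields.

\subsection{Hypermultiplets}

Charged hypermultiplets can be included without new difficulties. They are
described by a chiral superfield $Q\to g^{-1}Q$ in a unitary representation
with an invariant symplectic form $\varpi$. The action is \cite{agw,heb}
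\begin{equation}
\int dz\Big[\int_DQ^\dagger hQ
+\Big(\frac12\int_F\varpi\big(Q,(\p_5+\Phi)Q\big)+\hc\Big)\Big].
\end{equation}
In the OP, $Q(-z)=\tau Q(z)$, where $\tau$ is a unitary involution that
implements $\varrho$ and reverses the sign of $\varpi$. In the BP, split
$q=K\wt Q|_{z=0}$ into the $\tau$ eigencomponents $q_\pm$ and add the invariant
term $\frac12\int_F\varpi(q_+,q_-)+\hc$ The boundary term in the variation of
$\wt Q$ is then $\int_F\varpi(\da q_+,q_-)+\hc$, which gives $q_-=0$.

We extend (\ref{redef}) by $Q=U^{-1}Ku\,\wt Q$. Then $Q(0)=q$ has the correct
parity, and $(\p_5+\Phi)Q=U^{-1}Ku\,(\p_5+\wt\Phi)\wt Q$. The $F$-terms of the two
pictures agree exactly, and the $D$-terms are bounded in the layer. Thus
(\ref{main}) continues to hold.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear coupling in components}
\label{sec-comp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

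In this section, we put $V$ and $v$ in the WZ gauge and find the compensator,
the boundary conditions and the Bianchi identity in closed form. We end with
two examples.

\subsection{Fields inside the brane}

By (\ref{frozen}) and (\ref{close}), the gauge multiplet at the point of a thin
brane where $s(z)=t$ is that of $h_0e^{2tG}$, up to a gauge transformation. To
describe it, we conjugate all covariant quantities by $e^v$, which makes $G$
hermitian and changes no lowest components. Let $\na$, $\nb$ and $W^0$ be the
derivatives and field strength of $v$ in this frame. After a further
conjugation by $e^{tG}$, those of $h_0e^{2tG}$ are
\begin{gather}
\na^t_\al=e^{-t\ad G}\,\na_\al\,e^{t\ad G},\qquad
\nb{}^t_\ald=e^{t\ad G}\,\nb_\ald\,e^{-t\ad G}, \nn\\
W^t_\al=e^{t\ad G}\Big[W^0_\al
-\tfrac18\nb{}^2\big(e^{-2tG}\na_\al e^{2tG}\big)\Big].
\label{nat}
\end{gather}
The gauge field $A_m(t)$ is read off from
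$\{\na^t_\al,\nb{}^t_\ald\}|=-2i\si^m_{\al\ald}\mc{D}^t_m$, where
$\mc{D}^t_m=\p_m+i\ad A_m(t)$ and $A_m(0)=v_m$. Its partners are
\begin{equation}
\la(t)=iW^t|,\qquad D(t)=-\tfrac12\na^{t\al}W^t_\al| .
\end{equation}
The covariant components of the source are
\begin{equation}
\label{Gcomp}
C=G|,\qquad i\chi_\al(t)=\na^t_\al G|,\qquad
2\si^m_{\al\ald}\,G_m(t)=[\nb{}^t_\ald,\na^t_\al]\,G| .
\end{equation}
Symbols without $t$ refer to $t=0$, and we write $\cc=\ad C$. In
Appendix~\ref{appB} we derive
\begin{gather}
\chi(t)=e^{-t\cc}\chi,\qquad \p_tA_m(t)=G_m(t),\qquad
\p_tG_m(t)=i\cc\,\mc{D}^t_mC+B_m(t), \nn\\
B_m(t)\equiv\chi^a(t)\si_m\ov\chi{}^b(t)\,[T_a,T_b].
\label{flow}
\end{gather}
The second equation implies $\p_t(i\mc{D}^t_mC)=\cc\,G_m(t)$. We thus have a
linear system with constant coefficients, whose solution is
\begin{equation}
\label{Gmt}
G_m(t)=\cosh(t\cc)\,G_m+i\sinh(t\cc)\,\mc{D}_mC
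+\int_0^tdt'\cosh\big((t-t')\cc\big)B_m(t').
\end{equation}

\subsection{Compensator}

With $V$ in the WZ gauge, eq.~(\ref{bc}) requires $e^{2J}=1$ at $\tb=0$. The
lowest component of this condition says that $k=e^CK|$ is unitary. The rest
fixes the other components of $K$:
\begin{equation}
\label{Kfix}
K\big|_{\tb=0}=e^{-2G}\big|_{\tb=0}\;e^C\,k,\qquad k\in\mc{G}.
\end{equation}
One group-valued scalar $k$ remains.

The gauge transformations that restore the WZ gauge after a supersymmetry
transformation have no lowest component. Hence $\da_\eta K|=\eta^\al D_\al K|$ and
$\da_\eta C=i\eta\chi-i\ov\eta\,\ov\chi$. Differentiating the exponentials,
\begin{equation}
\da_\eta k\,k^{-1}=(\da_\eta e^C)e^{-C}+e^C\big(\eta^\al D_\al e^{-2G}\big)\big|\,e^C
=\int_0^1dt\,e^{t\cc}\da_\eta C-\int_{-1}^1dt\,e^{t\cc}\,i\eta\chi .
\end{equation}
Collecting terms, we obtain
\begin{equation}
\label{dk}
\boxed{\quad
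\da_\eta k\;k^{-1}=-i\Big(\frac{1-e^{-\cc}}{\cc}\,\eta\chi+\hc\Big).\quad}
\end{equation}
For $k=e^{i\vartheta}$ and $\cc=0$ this is the abelian rule
$\da_\eta\vartheta=-\eta\chi+\hc$ of ref.~\cite{bel}.

\subsection{Boundary conditions}

The multiplet of $J$ is that of $h_0e^{2G}$, gauge transformed by $k$. The
remaining content of (\ref{bc}) is therefore
\begin{gather}
A_m\beq J_m=k^{-1}A_m(1)\,k-ik^{-1}\p_mk, \nn\\
\la_1\beq\la_J=k^{-1}\la(1)\,k,\qquad
X_3-\mc{D}_5\Si\beq D_J=k^{-1}D(1)\,k .
\end{gather}
The last two are given by (\ref{nat}). For the first, we integrate
(\ref{Gmt}):
\begin{equation}
\label{A1}
\boxed{\quad
A_m(1)=v_m+\frac{\sinh\cc}{\cc}\,G_m+i\,\frac{\cosh\cc-1}{\cc}\,\mc{D}_mC
+\int_0^1dt\,\frac{\sinh\big((1-t)\cc\big)}{\cc}\,B_m(t).\quad}
\end{equation}
In the abelian case this gives $J_m=v_m+G_m+\p_m\vartheta$. In general,
\begin{equation}
A_m(1)=v_m+G_m+\tfrac i2[C,\mc{D}_mC]
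+\tfrac12\chi^a\si_m\ov\chi{}^b\,[T_a,T_b]+O(G^3).
\end{equation}
The quadratic terms are commutators of odd generators, so they lie in
$\mathfrak h$. Thus the \emph{even} gauge field just outside the brane differs
from the field $v_m$ seen by the matter, and the difference stays finite as
$\ep\to0$.

The last term of (\ref{SBP}) also has a simple component form once
(\ref{Kfix}) is used. With $V$ and $J$ both in the WZ gauge,
\begin{equation}
e^VEe^{-V}=V-J,\qquad
e^VZe^{-V}=-\Si+i\ta\la_2-i\tb\,\ov\la_2+\ta\si^m\tb\,F_{m5}+\dots,
\end{equation}
where the omitted terms vanish when multiplied by $V-J$. Expanding $\Pi$,
\begin{align}
\Pi(E)\big|_{\ta^2\tb{}^2}={}&-f_a\,(D-D_J)^a
-f_{ab}\big[\la_2^a(\la_1-\la_J)^b+\hc\big] \nn\\
&+\big(f_{ab}F^b_{m5}+\tfrac12d_{abc}\,\la_2^b\si_m\ov\la{}_2^c\big)(A^m-J^m)^a .
\end{align}
For $d=0$ this is the whole boundary interaction. Note that (\ref{Kfix}) is a
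part of the boundary condition. Invariance without boundary conditions is a
property of (\ref{SBP}) with all components of $K$ kept.

\subsection{Modified Bianchi identity}

In the OP, let $C^\ep$, $\chi^\ep$ and $G^\ep_m$ be the covariant components of
the superfield $G^\ep$ in (\ref{Gep}). By (\ref{exact}), the components of
$\wh Z$ are bounded for regular fields. Among them are
\begin{equation}
\wh\Si=\Si+2C^\ep\da_\ep,\qquad \wh\la_2=\la_2-2\chi^\ep\da_\ep,\qquad
\mc{F}_{m5}=F_{m5}+2G^\ep_m\da_\ep .
\end{equation}
Rewriting the ordinary Bianchi identity and the bulk transformation
$\da_\eta A_5=-\eta\la_2+\hc$ in terms of these fields, we find
\begin{equation}
\label{bianchi}
\boxed{\quad
\begin{aligned}
\mc{D}_m\mc{F}_{n5}-\mc{D}_n\mc{F}_{m5}+\mc{D}_5F_{mn}
&=2\da_\ep\big(\mc{D}_mG^\ep_n-\mc{D}_nG^\ep_m\big),\\
\da_\eta A_5&=-\eta\wh\la_2-2\da_\ep\,\eta\chi^\ep+\hc
\end{aligned}\quad}
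\end{equation}
These are the two ingredients listed in the Introduction. What is new is
that the sources vary across the brane. Equation~(\ref{close}) gives
$G^\ep=K_s^{-1}GK_s+O(\ep)$. Up to an ordinary gauge rotation and $O(\ep)$,
therefore,
\begin{equation}
\chi^\ep=e^{-s(z)\cc}\chi,\qquad G^\ep_m=G_m\big(s(z)\big).
\end{equation}
All products $s^n\da_\ep$ occur in (\ref{bianchi}). Their integrals,
$\int_0^\ep 2s^n\da_\ep\,dz=1/(n+1)$, build up the functions of $\cc$ in
(\ref{dk}) and (\ref{A1}).

\subsection{Examples}

\paragraph{$U(N)\to O(N)$.}
Take $\varrho X=-X^T$, a chiral superfield $\varphi$ in the vector
representation, and
\begin{equation}
G=\tfrac12\big[\varphi\varphi^\dagger h_0+(\varphi\varphi^\dagger h_0)^T\big].
\end{equation}
This source is odd, and it satisfies (\ref{G}) because $h_0^T=h_0^{-1}$ and
$g_0^T=g_0^{-1}$. For $N=1$ it is the example of ref.~\cite{bel}. Set the
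fermions to zero and let $\varphi|=r\,n$, with $r$ real and $n$ a real unit
vector. Then $C=r^2nn^T$. The component $G_m$ is the symmetric part of
$i(\varphi\,\mc{D}_m\varphi^\dagger-\mc{D}_m\varphi\,\varphi^\dagger)|$, which
vanishes. The abelian rule would thus give $A_m(1)=v_m$. However, the matrices
$nn^T$, $n\,\mc{D}_mn^T$ and $\mc{D}_mn\,n^T$ are eigenvectors of $\cc$ with
eigenvalues $0$, $r^2$ and $-r^2$, and eq.~(\ref{A1}) gives
\begin{equation}
A_m(1)=v_m+i\,(\cosh r^2-1)\big(n\,\mc{D}_mn^T-\mc{D}_mn\,n^T\big).
\end{equation}
The extra term cannot be absorbed into $k$. Even at $v_m=0$ it has a field
strength, with a part proportional to $\p_{[m}r\,\p_{p]}n$.

\paragraph{Odd $U(1)$ with a CS term.}
This case is the closest to the graviphoton and to the 11D three-form. Let
$f=\frac12\Si^2+\frac\kappa6\Si^3$, $K_t=e^{2t\Xi}$ and $J=G+\Xi+\Xi^\dagger$. Here
$\Theta(\De)=\frac13\Om(V,\De)$. On $\gamma_1$ we have $V_t=tJ$ and $\Phi_t=2\Xi$, so
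only $\mu$ contributes. On $\gamma_2$ we have $V_t=J+t(V-J)$, and only $\Theta$
contributes. With $W_{G\al}=-\frac14\ov D{}^2D_\al G$, the action (\ref{SBP}) is
\begin{align}
S_{\rm BP}={}&S_5+\tfrac12S_4+\int_D(2Z-\kappa Z^2)(V-J) \nn\\
&+\Big[\frac\kappa6\int_F\Xi\,W_G^\al W_{G\al}
+\frac\kappa{12}\int_D(JD^\al V-VD^\al J)(W_\al+W_{G\al})+\hc\Big].
\end{align}
By (\ref{Kfix}), $\Xi|=\frac12(-C+i\vartheta)$. Choose the orientation so that
the bosonic part of $W^\al W_\al|_{\ta^2}$ is
$D^2-\frac12F_{mn}F^{mn}-\frac i4\varepsilon^{mnpq}F_{mn}F_{pq}$. The bosonic part
of the Wess-Zumino term is then
\begin{equation}
I[\gamma_1]=\kappa\int d^4x\Big[\frac1{24}\,\vartheta\,\varepsilon^{mnpq}G_{mn}G_{pq}
+\frac1{12}\,C\,G_{mn}G^{mn}-\frac16\,C\,D_J^2\Big],
\end{equation}
where $G_{mn}=\p_mG_n-\p_nG_m$. The compensator has become an axion, and
supersymmetry accompanies it with matter interactions of fixed strength. The
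coefficient $\kappa/6$ contains the factor $\int_0^1t^2dt=\frac13$, which is the
familiar orbifold rule $\operatorname{sign}(z)^2\da(z)=\frac13\da(z)$
\cite{con,bel2}. In Section~\ref{sec-bp} the same coefficient was fixed by
gauge invariance, with no product of distributions involved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have coupled brane matter to odd gauge fields in a general 5D
Yang-Mills-Chern-Simons theory, with or without hypermultiplets. In the
orbifold picture the coupling is a non-chiral shift of $\Phi$ inside the
prepotential, eq.~(\ref{SOP}). In the boundary picture it is the action
(\ref{SBP}), with a group-valued compensator and its Wess-Zumino term. The
redefinition (\ref{redef}) removes every power of the delta function from the
prepotential term exactly. It leaves a finite contribution from the CS term,
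which is the boundary term required by gauge invariance. The construction
of ref.~\cite{bel} is the special case $\mc{G}=U(1)$, $d=0$.

The modified Bianchi identity and the modified transformation of $A_5$ keep
their form, eq.~(\ref{bianchi}), provided that the sources are evaluated with
the gauge multiplet inside the brane. This makes the boundary condition
(\ref{A1}) nonlinear and lets the even gauge fields vary across the brane.

Our analysis is classical and has global supersymmetry. The equivalence
(\ref{main}) concerns the gauge covariant smearing (\ref{SOP}) and regular
fields. We have not studied the existence of exact solutions at finite
thickness, or loop corrections. The corresponding problem in supergravity
\cite{bel2} is not solved here.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identities for $\mu$ and $\Om$}
\label{appA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

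Write $\Om=\frac12(\omega+\ov\omega)$, with the complex bilinear forms
\begin{align}
\omega(X,Y)&=\int_Dd(X,\na^\al Y,W_\al)-(X\leftrightarrow Y), \nn\\
\ov\omega(X,Y)&=\int_Dd(X,\nb_\ald Y,\ov W{}^\ald)-(X\leftrightarrow Y).
\end{align}
Integration by parts gives
\begin{equation}
\label{ibp}
\int_D\big[d(X,\na^\al Y,W_\al)+d(Y,\na^\al X,W_\al)+d(X,Y,\na W)\big]=0 .
\end{equation}
By the Bianchi identity, the barred version has the same last term.

\paragraph{Proof of (\ref{id1}).}
For chiral $\La$, eq.~(\ref{ibp}) and its barred version give
\begin{equation}
\omega(\La,\De)=\int_D\big[2d(\La,\na^\al\De,W_\al)+d(\La,\De,\na W)\big],\qquad
\ov\omega(\La,\De)=-\int_Dd(\La,\De,\na W).
\end{equation}
Hence, using (\ref{dZW}),
\begin{equation}
\Om(\La,\De)=\int_Dd(\La,\na^\al\De,W_\al)=\int_Fd(\La,\da W^\al,W_\al).
\end{equation}
Adding the complex conjugate proves (\ref{id1}).

\paragraph{Proof of (\ref{id2}).}
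Let $\psi_i^\al=\na^\al\De_i$, $\ov\psi{}_i^\ald=\nb{}^\ald\De_i$ and
$\na_{\al\ald}=\{\na_\al,\nb_\ald\}$. In the rest of this appendix,
$(X,Y,Y')$ stands for $\varepsilon^{ijk}\int_Dd(X,Y,Y')$, summed over the labels
$i,j,k$ that appear in the arguments. Besides (\ref{dZW}), we use
\begin{gather}
\da_i\De_j-\da_j\De_i=-2[\De_i,\De_j],\qquad \da_i\na_\al=2\ad\psi_{i\al}, \nn\\
[\nb{}^\ald,\na_{\al\ald}]=8\ad W_\al,\qquad
[\na^\al,\na_{\al\ald}]=8\ad\ov W_\ald .
\label{tools}
\end{gather}
These follow from the definitions. For example,
$\na_{\al\ald}=\{D_\al,\ov D_\ald\}+\ad\ov D_\ald(h^{-1}D_\al h)$ and
$\ov D{}^\ald\ov D_\ald=-\ov D{}^2$ give the third. Define
\begin{gather}
T=([\De_i,\De_j],\psi_k^\al,W_\al),\qquad
\ov T=([\De_i,\De_j],\ov\psi_{k\ald},\ov W{}^\ald), \nn\\
T_0=([\De_i,\De_j],\De_k,\na W),\qquad
N=(\psi_i^\al,\ov\psi{}_j^\ald,\na_{\al\ald}\De_k).
\end{gather}

The cyclic sum in (\ref{id2}) for $\omega$ is $\da_i(\De_j,\psi_k^\al,W_\al)$.
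Varying $\De_j$ gives $-T$. The variation of $\psi_k$ is symmetric in $i,k$ and
drops out. Varying $W_\al$ gives $-\frac14R$, where
\begin{equation}
R=(\De_i,\psi_j^\al,\nb{}^2\na_\al\De_k)
=-(\psi_i^\al,\ov\psi{}_j^\ald,\nb_\ald\na_\al\De_k).
\end{equation}
In the last step we integrated one $\nb$ by parts and dropped
$(\De_i,\nb_\ald\psi_j^\al,\nb{}^\ald\psi_{k\al})$, which is symmetric in $j,k$.
The cyclic sum for $\ov\omega$ is the complex conjugate. Since
$[\De_i,\De_j]^*=-[\De_i,\De_j]$, it equals $\ov T-\frac14\ov R$, where in the
same way
\begin{equation}
\ov R=(\De_i,\ov\psi_{j\ald},\na^2\nb{}^\ald\De_k)
=-(\psi_i^\al,\ov\psi{}_j^\ald,\na_\al\nb_\ald\De_k).
\end{equation}
As $R+\ov R=-N$, eq.~(\ref{id2}) is equivalent to
\begin{equation}
\label{goal}
N=4(T-\ov T).
\end{equation}

To evaluate $N$, integrate each of its three derivatives by parts in turn:
\begin{align}
N&=-(\De_i,\na^\al\ov\psi{}_j^\ald,\na_{\al\ald}\De_k)
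   +(\De_i,\ov\psi{}_j^\ald,\na^\al\na_{\al\ald}\De_k), \nn\\
N&=-(\De_i,\nb{}^\ald\psi_j^\al,\na_{\al\ald}\De_k)
   +(\De_i,\psi_j^\al,\nb{}^\ald\na_{\al\ald}\De_k), \nn\\
N&=-(\De_i,\ov\psi{}_j^\ald,\na_{\al\ald}\psi_k^\al)
   -(\De_i,\psi_j^\al,\na_{\al\ald}\ov\psi{}_k^\ald).
\end{align}
Add the three lines. The first terms of the first two combine into
$-(\De_i,\na^{\al\ald}\De_j,\na_{\al\ald}\De_k)=0$. The other four form the
commutators in (\ref{tools}), so that
\begin{equation}
\label{3N}
3N=8(M-\ov M),\qquad M=(\De_i,\psi_j^\al,[W_\al,\De_k]),\qquad
\ov M=(\De_i,\ov\psi_{j\ald},[\ov W{}^\ald,\De_k]).
\end{equation}
Invariance of $d$ under $\ad\De_k$, followed by (\ref{ibp}), gives
\begin{equation}
M=T-\tfrac12\big(\De_i,\na^\al[\De_j,\De_k],W_\al\big)=\tfrac32T+\tfrac12T_0 .
\end{equation}
The same steps give $\ov M=\frac32\ov T+\frac12T_0$. Substituting into
(\ref{3N}) yields (\ref{goal}).

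%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evolution across the brane}
\label{appB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we derive (\ref{flow}). Let $\psi_\al=\na^t_\al G$ and
$\ov\psi_\ald=\nb{}^t_\ald G$. Since $G$ commutes with itself, (\ref{nat}) gives
$\psi_\al=e^{-t\ad G}\na_\al G$. Its lowest component is the first equation in
(\ref{flow}). Equation~(\ref{nat}) also gives $\p_t\na^t_\al=\ad\psi_\al$ and
$\p_t\nb{}^t_\ald=-\ad\ov\psi_\ald$, with graded commutators. Therefore
\begin{equation}
\p_t\{\na^t_\al,\nb{}^t_\ald\}=\ad\big([\nb{}^t_\ald,\na^t_\al]\,G\big),
\end{equation}
whose lowest component is $\p_tA_m(t)=G_m(t)$. (The same computation holds
for the derivatives in the defining representation, so the center of
$\mathfrak g$ is included.) Next,
\begin{align}
\p_t(\nb{}^t_\ald\psi_\al)&=[\nb{}^t_\ald\psi_\al,G]-2\{\psi_\al,\ov\psi_\ald\}, \nn\\
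\p_t(\na^t_\al\ov\psi_\ald)&=-[\na^t_\al\ov\psi_\ald,G]+2\{\psi_\al,\ov\psi_\ald\}.
\end{align}
The lowest component of the difference is
\begin{equation}
2\si^m_{\al\ald}\,\p_tG_m(t)=-2i\si^m_{\al\ald}\,[\mc{D}^t_mC,C]
-4\chi^a_\al(t)\,\ov\chi{}^b_\ald(t)\,[T_a,T_b].
\end{equation}
The Fierz identity
$\chi^a_\al\ov\chi{}^b_\ald=-\frac12\si^m_{\al\ald}\,\chi^a\si_m\ov\chi{}^b$ turns
this into the third equation in (\ref{flow}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
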